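\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wal}{\widetilde{\alpha}}
\newcommand{\mfH}{\mathfrak{H}}
\newcommand{\mfK}{\mathfrak{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Fixed points and sharp F\o lner conditions]{Fixed points and sharp F\o lner conditions for group actions on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
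Lau and Paterson characterized the actions of a locally compact group $G$ on a von Neumann algebra $M$ that have an invariant state. They used a linear fixed-point property when the predual of $M$ is a Banach algebra, and a F\o lner condition when $M$ has an invariant semifinite trace. We obtain characterizations of both kinds for every action on every von Neumann algebra. The fixed-point theorem is nonlinear and needs no convexity. The F\o lner projections lie in the continuous core of $M$, and a normal state that is moved by at most $\eps$ yields a projection that is moved by at most $(1+o(1))\eps\log(1/\eps)$ in relative trace norm. Earlier methods give $O(\eps^{1/4})$. The logarithm and the constant $1$ are both optimal, already for unitary representations of the free group on two generators.
\end{abstract}

\maketitle

\section{Introduction}

Bekka (\cite{Bekka}) calls a unitary representation $\pi$ of a locally compact group $G$ \emph{amenable} if some state on $B(\mfH_\pi)$ is invariant under conjugation by $\pi(G)$. Following Connes (\cite{Connes}), he characterized these representations by a F\o lner condition, and he asked for a counterpart of the fixed-point property. Lau and Paterson (\cite{LP}) took up both topics for an action $\al$ of $G$ on a von Neumann algebra $M$, calling $M$ \emph{$G$-amenable} when it has an invariant state. Their fixed-point theorem concerns Banach modules over the predual $M_*$, which is assumed to be a Banach algebra on which $G$ acts by automorphisms. Their F\o lner theorem assumes an invariant, faithful, semifinite, normal trace. In this paper we drop these assumptions, strengthen both conclusions, and find the optimal rate in the F\o lner theorem.

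The second section recalls the continuous core $\wM$ of $M$. This algebra has a trace $\tau$ that is invariant under the canonical extension $\wal$ of any action $\al$. The third section proves that states can be approximated by normal states in a way that respects the action.

The fourth section contains the fixed-point theorem. We show that \emph{every equivariant, uniformly continuous map from the normal states of $M$ into a compact $G$-space $K$ extends equivariantly to all states, with the same modulus of continuity}. Consequently \emph{$M$ is $G$-amenable if and only if every such $K$ has a fixed point}. The fixed points found by Lau and Paterson and by Jolissaint (\cite{Jol}) are obtained by specializing to linear maps and convex sets.

The last two sections are the technical heart of the paper. For $C\subset G$ define the \emph{Reiter} and \emph{F\o lner constants}
\begin{equation}\label{eq:RF}
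R(C)=\inf_{\ph}\,\sup_{x\in C}\norm{\ph\circ\al_{x^{-1}}-\ph},\qquad
F(C)=\inf_{P}\,\sup_{x\in C}\frac{\norm{\wal_x(P)-P}_1}{\tau(P)},
\end{equation}
where $\ph$ runs over the normal states of $M$ and $P$ over the projections of $\wM$ with $0<\tau(P)<\infty$. In the fifth section we prove that, for all $M$, $\al$ and $C$,
\[
R(C)\le F(C)\le (1+o(1))\,R(C)\log\frac1{R(C)}\qquad\text{as }R(C)\to0,
\]
with an explicit universal error term (Theorem~\ref{th:folner}). In particular, \emph{$M$ is $G$-amenable if and only if $F(C)=0$ for every compact $C$}. When $M$ is commutative, $F(C)=R(C)$, and one might expect a linear bound in general. The sixth section disproves this. \emph{The upper bound above is asymptotically attained, constant included, by unitary representations of the free group $\mathbb F_2$, with $C$ the pair of generators} (Theorem~\ref{th:sharp}).

Two earlier papers are especially close to this one. Marrakchi and de la Salle (\cite{MS}) extended Connes's Hilbert--Schmidt estimate for spectral projections to the core, with applications to non-local games. Their inequality gives $F(C)\le 2R(C)^{1/4}$, which is enough for the qualitative F\o lner theorem and is the best earlier bound known to us. What is new here is the trace-norm inequality behind the sharp rate, and the matching examples. Pestov (\cite{Pestov}) proved a fixed-point theorem without convexity for $M=B(\mfH_\pi)$: $\pi$ is amenable if and only if it has a finite-dimensional subrepresentation or the Samuel compactification of its unit sphere has a fixed point. His maps need only be defined on unit vectors, and our fixed-point theorem, which holds for all $M$, does not contain his.

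\section{The continuous core}

For a von Neumann algebra $M$, let $S(M)$ be the set of states and $S_*(M)$ the set of normal states. We use the following standard facts (\cite[Chapter II]{Terp}, \cite[\S1]{MS}).

The \emph{core} $\wM$ is a von Neumann algebra containing $M$. It carries a faithful, semifinite, normal trace $\tau$ and an action $\theta$ of $\R$, with fixed-point algebra $M$, such that $\tau\circ\theta_s=e^{-s}\tau$. To each $\ph\in M_*$ corresponds a $\tau$-measurable operator $h_\ph$ with $\theta_s(h_\ph)=e^{-s}h_\ph$. The correspondence is linear and preserves positivity, adjoints and absolute values. For $\ph\ge0$, $z\in\wM_+$ and $t>0$,
\begin{equation}\label{eq:dual}
\tau(h_\ph^{1/2}zh_\ph^{1/2})=\ph\Big(\int_\R\theta_s(z)\,ds\Big),\qquad
\tau(\chi_{(t,\infty)}(h_\ph))=\frac{\ph(1)}t .
\end{equation}
We write $\norm{\cdot}_1$ and $\norm{\cdot}_2$ for the norms defined by $\tau$. Sums and products are taken in the algebra of $\tau$-measurable operators, where H\"older's inequality holds (\cite{FK}).

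Let $\mathcal P$ be the set of projections of trace $1$ in $\wM$, with the metric $\norm{P-Q}_1$. For $\ph\in S_*(M)$ put
\[
e_\ph=\chi_{(1,\infty)}(h_\ph)\in\mathcal P .
\]
By \cite[Lemma 1.2]{MS},
\begin{equation}\label{eq:bary}
\tau(e_\ph m)=\ph(m)\qquad(m\in M).
\end{equation}
Every automorphism $\al$ of $M$ has a canonical extension $\wal$ to $\wM$ which preserves $\tau$ and commutes with $\theta$, and $\al\mapsto\wal$ is a homomorphism (\cite[\S12]{HS}). Since (\ref{eq:dual}) determines $h_\ph$, we have
\begin{equation}\label{eq:equiv}
\wal(e_\ph)=e_{\ph\circ\al^{-1}}.
\end{equation}

If $M$ has a faithful, semifinite, normal trace $\tau_0$, then $\wM=M\overline\otimes L^\infty(0,\infty)$ and $\tau=\tau_0\otimes dt$. For a state $\ph$ with density $h$, the projection $e_\ph$ is then the function $t\mapsto\chi_{(t,\infty)}(h)$. If $\al$ preserves $\tau_0$, then $\wal=\al\otimes\mathrm{id}$.

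\begin{proposition}\label{prop:int}
Let $\ph,\rho\in M_*$ be positive, and let $f\ge0$ be a bounded Borel function on $[0,\infty)$ with $f(0)=0$. Then
\[
\tau(f(h_\ph))=\ph(1)\int_0^\infty f(r)\frac{dr}{r^2},\qquad
\norm{f(h_\ph)h_\rho^{1/2}}_2^2\le\rho(1)\int_0^\infty f(r)^2\frac{dr}r .
\]
\end{proposition}
\begin{proof}
The first formula restates the second part of (\ref{eq:dual}). For the other, take $z=f(h_\ph)^2$. Then $\int\theta_s(z)\,ds=\int f(e^{-s}h_\ph)^2\,ds$ is the support projection of $h_\ph$ multiplied by $\int_0^\infty f(r)^2\,dr/r$. Now apply the first part of (\ref{eq:dual}) to $\rho$.
\end{proof}

\section{$G$-amenability}

From now on $G$ is a locally compact group and $x\mapsto\al_x$ is an action of $G$ on $M$, that is, a pointwise weak$^*$-continuous homomorphism into $\mathrm{Aut}(M)$. Arbitrary groups of automorphisms are included by using the discrete topology. For $p\in M^*$ write $x.p=p\circ\al_{x^{-1}}$. The map $x\mapsto x.\ph$ is norm continuous for $\ph\in M_*$. We need Reiter's condition in the following form (\cite[Proposition 3]{LP}, after \cite{Stokke}):
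\begin{equation}\label{eq:reiter}
M\text{ is $G$-amenable}\iff R(C)=0\text{ for every compact }C\subset G.
\end{equation}

The next result treats all states at once, invariant or not. Its proof is a version of the convexity argument of Day and Namioka (\cite{Nam}).

\begin{proposition}\label{prop:approx}
There is a net of maps $\sigma_i:S(M)\to S_*(M)$, each the identity on $S_*(M)$, such that for all $p,q\in S(M)$ and $x\in G$,
\[
\sigma_i(p)\to p\ \text{ weak}^*,\qquad
\limsup_i\norm{x.\sigma_i(p)-\sigma_i(q)}\le\norm{x.p-q}.
\]
\end{proposition}
\begin{proof}
Fix finite sets $\Sigma\subset S(M)$, $\Gamma\subset G$, $Y\subset M$ and a number $\eta>0$. Let $Z$ be the convex set of families $(\ph_p)_{p\in\Sigma}$ of normal states such that $|(\ph_p-p)(m)|<\eta$ for $m\in Y$, and $\ph_p=p$ whenever $p$ is normal. Since $S_*(M)$ is weak$^*$ dense in $S(M)$, the family $(p)_{p\in\Sigma}$ lies in the weak$^*$ closure of $Z$. We claim that some member of $Z$ satisfies
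\[
\norm{x.\ph_p-\ph_q}<\norm{x.p-q}+\eta\qquad(x\in\Gamma,\ p,q\in\Sigma).
\]
If not, the convex set $\{(x.\ph_p-\ph_q)_{x,p,q}:(\ph_p)\in Z\}$ misses a finite product of open balls in $M_*$. The Hahn--Banach theorem then gives $m_{xpq}\in M$, not all zero, such that on $Z$,
\[
\mathrm{Re}\sum_{x,p,q}(x.\ph_p-\ph_q)(m_{xpq})\ge\sum_{x,p,q}(\norm{x.p-q}+\eta)\norm{m_{xpq}}.
\]
By weak$^*$ continuity this holds also for $\ph_p=p$, which is impossible. This proves the claim.

For $i=(\Sigma,\Gamma,Y,\eta)$ put $\sigma_i(p)=\ph_p$ on $\Sigma$, and extend $\sigma_i$ to any retraction of $S(M)$ onto $S_*(M)$. Direct the indices by increasing the sets and decreasing $\eta$.
\end{proof}

\section{A nonlinear fixed-point characterization of $G$-amenability}

By a \emph{compact $G$-space} we mean a compact Hausdorff space $K$ on which $G$ acts by homeomorphisms. No continuity in the group variable is required. We give $K$ its unique uniform structure, and $S_*(M)$ the norm metric.

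\begin{definition}
A $G$-set $X$ with a metric has the \emph{compact fixed-point property} if $G$ has a fixed point in every compact $G$-space $K$ for which there is an equivariant, uniformly continuous map $X\to K$.
\end{definition}

Extending nonlinear maps to a bidual by a compactness argument is an idea of Lindenstrauss (\cite{Lind}). Proposition~\ref{prop:approx} allows us to do it equivariantly.

\begin{theorem}\label{th:fpt}
Let $G$ act on an arbitrary von Neumann algebra $M$.
\begin{itemize}
\item[(i)] Every equivariant, uniformly continuous map $f$ from $S_*(M)$ into a compact $G$-space $K$ has an equivariant extension $\bar f:S(M)\to K$ with the following property. If $U\subset K\times K$ is closed and $(f(\ph),f(\psi))\in U$ whenever $\norm{\ph-\psi}<\de$, then $(\bar f(p),\bar f(q))\in U$ whenever $\norm{p-q}<\de$.
\item[(ii)] $M$ is $G$-amenable if and only if $S_*(M)$ has the compact fixed-point property.
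\end{itemize}
\end{theorem}
\begin{proof}
(i) Take an ultrafilter on the index set of Proposition~\ref{prop:approx} that contains all tails, and let $\bar f(p)$ be the limit of $f(\sigma_i(p))$ along it. Clearly $\bar f$ extends $f$. If $\norm{p-q}<\de$, then eventually $\norm{\sigma_i(p)-\sigma_i(q)}<\de$, and the assertion about $U$ follows. Next, $\norm{x.\sigma_i(p)-\sigma_i(x.p)}\to0$. By uniform continuity, $f(\sigma_i(x.p))$ has the same limit as $f(x.\sigma_i(p))=xf(\sigma_i(p))$. Thus $\bar f(x.p)=x\bar f(p)$.

(ii) If $p$ is an invariant state, then $\bar f(p)$ is a fixed point. For the converse, take $K=S(M)$ with the weak$^*$ topology and let $f$ be the inclusion.
\end{proof}

Part (i) says something even when there is no invariant state. Suppose that $d$ is a lower semicontinuous metric on $K$, such as the norm distance on a weak$^*$-compact set, and that $f$ is $1$-Lipschitz for $d$. Then each state $p$ gives a point $\xi=\bar f(p)$ with $d(x\xi,\xi)\le\norm{x.p-p}$ for all $x\in G$.

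\medskip
\noindent{\bf Example 1}\\
In \cite[Theorem 7]{LP}, $A=M_*$ is a Banach algebra and $X$ is a Banach $G$-$A$-module. The elements $x\in G$ and $a\in A$ act on $X^{**}$ by operators $T_x,T_a$ satisfying $T_xT_aT_{x^{-1}}=T_{x.a}$. Let $K$ be the weak$^*$ closure of $\{T_a:a\in S_*(M)\}$ in $B(X^{**})$. Since each $T_x$ is an adjoint operator, conjugation makes $K$ a compact $G$-space. Theorem~\ref{th:fpt}, applied to $f(a)=T_a$, shows that if $M$ is $G$-amenable then some element of $K$ commutes with every $T_x$. This is the fixed point of Lau and Paterson.

In Jolissaint's conditional fixed-point property (\cite{Jol}), $K$ is a weak$^*$-compact convex set in a dual Banach $G$-module, and $f$ is the restriction of an equivariant bounded linear map on $M_*$. So Theorem~\ref{th:fpt} supplies the link between the two results that is asked about in \cite[\S1]{LP}.

\medskip
\noindent{\bf Example 2}\\
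Uniform continuity cannot be weakened to continuity. Let $\Z$ act on $M=\ell^\infty(\Z)$ by translation, so that $M$ is $\Z$-amenable. For a probability vector $\ph$, let $t(\ph)$ be the unique zero of the strictly decreasing function $t\mapsto\sum_j\ph(j)\arctan(j-t)$. Then $\ph\mapsto t(\ph)$ is norm continuous and equivariant. It gives a continuous equivariant map into $\R/2\Z$, on which $\Z$ has no fixed point.

\section{F\o lner conditions for arbitrary von Neumann algebras}

We begin with the two earlier results on which this section improves. The first is \cite[Theorem 14]{LP}, which contains \cite[Theorem 6.2]{Bekka}.

(Theorem A) Suppose that $M$ has an invariant, faithful, semifinite, normal trace $\tau_0$. Then $M$ is $G$-amenable if and only if, for each compact $C$ and each $\eps>0$, some projection $P\in M$ with $0<\tau_0(P)<\infty$ satisfies $\norm{\al_x(P)-P}_1<\eps\tau_0(P)$ on $C$.

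Without the hypothesis on the trace, the projections cannot in general be found in $M$. A type III algebra has no non-zero finite projections. An automorphism that doubles the trace of a type $\mathrm{II}_\infty$ factor generates an amenable group, but moves every $P$ by at least $\tau_0(P)$. We therefore work in $\wM$. The second result is \cite[Lemma 1.2.6]{Connes}, in the general form of \cite[Proposition 1.3]{MS}.

(Theorem B) For $\ph,\psi\in S_*(M)$, we have $\norm{e_\ph-e_\psi}_2^2\le2\norm{h_\ph^{1/2}-h_\psi^{1/2}}$, the last norm being that of Haagerup's space $L^2(M)$.

Together with the Powers--St\o rmer and Cauchy--Schwarz inequalities, Theorem B gives $\norm{e_\ph-e_\psi}_1\le2\norm{\ph-\psi}^{1/4}$. We avoid this passage through $L^2(M)$. Instead we regard $e_\ph(1-e_\psi)$ as the solution of a Sylvester equation, and estimate the usual series for that solution term by term in trace norm. Put $\om(0)=0$ and
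\[
\om(\eps)=\eps\Big(\log\frac3\eps+\sqrt{2\log\frac3\eps}+10\Big)\qquad(0<\eps\le2).
\]
This function is continuous and increasing, and $\om(\eps)\sim\eps\log(1/\eps)$ as $\eps\to0$.

\begin{theorem}\label{th:coarea}
Let $\ph,\psi$ be normal states of a von Neumann algebra $M$, and let $\eps=\norm{\ph-\psi}$. For every integer $N\ge1$,
\begin{equation}\label{eq:linear}
\eps\le\norm{e_\ph-e_\psi}_1\le\big(\log N+\sqrt{2\log N}+7\big)\eps+\frac3N .
\end{equation}
In particular, $\norm{e_\ph-e_\psi}_1\le\om(\eps)$.
\end{theorem}
\begin{proof}
The lower bound follows from (\ref{eq:bary}). For the upper bound write $h=h_\ph$, $k=h_\psi$, $P=e_\ph$, $Q=e_\psi$ and $X=PQ^\perp$. Since $P-Q=PQ^\perp-(QP^\perp)^*$, it is enough, by symmetry, to bound $\norm X_1$ by half of the right side of (\ref{eq:linear}).

Let $d=h-k$. Then $|d|=h_\rho$, where $\rho=|\ph-\psi|$ and $\rho(1)=\eps$. Also $d=|d|^{1/2}w|d|^{1/2}$, where $w=\mathrm{sgn}(d)$. Define positive contractions by the functional calculus:
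\[
a=h^{-1}P,\qquad b=kQ^\perp .
\]
We have $\int_1^\infty r^{-2n}\,dr/r=\int_0^1r^{2n}\,dr/r=1/(2n)$. So Proposition~\ref{prop:int} gives, for $n\ge1$,
\begin{equation}\label{eq:three}
\tau(a^n)=\frac1{n+1},\qquad
\norm{a^n|d|^{1/2}}_2^2\le\frac\eps{2n},\qquad
\norm{\,|d|^{1/2}b^n}_2^2\le\frac\eps{2n}.
\end{equation}
Put $Y=adQ^\perp$. Since $ah=P$ and $ab=aXb$, we have $Y=X-aXb$. In particular $\norm Y\le2$. Iterating the identity $X=Y+aXb$ gives
\begin{equation}\label{eq:series}
X=Y+\sum_{n=1}^{N-1}a^{n+1}d\,b^n+a^NXb^N .
\end{equation}
By (\ref{eq:three}) and H\"older's inequality, the $n$th term of the sum has trace norm at most $\eps/(2n)$, and $\norm{a^NXb^N}_1\le1/(N+1)$. Hence
\begin{equation}\label{eq:XY}
\norm{X-Y}_1\le\frac\eps2(1+\log N)+\frac1N .
\end{equation}

The same argument does not apply to $Y$, because $|d|^{1/2}Q^\perp$ need not be square integrable. Let $E_1,E_2,E_3$ be the spectral projections of $|d|$ for the intervals $[0,1/N]$, $(1/N,1]$ and $(1,\infty)$. Then $Y=Y_1+Y_2+Y_3$, where $Y_j=adE_jQ^\perp$. First,
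\[
\norm{Y_1}_1\le\tau(a)\norm{dE_1}\le\frac1{2N}.
\]
Second, $\tau(|d|E_2)=\eps\log N$ by Proposition~\ref{prop:int}, so that
\[
\norm{Y_2}_1\le\norm{a|d|^{1/2}}_2\,\norm{\,|d|^{1/2}E_2}_2\le\frac\eps2\sqrt{2\log N}.
\]
Third, $Y_3=Y-ad(E_1+E_2)Q^\perp$ has operator norm at most $3$. Its right support is dominated by that of $E_3Q^\perp$, and so has trace at most $\tau(E_3)=\eps$. Therefore $\norm{Y_3}_1\le3\eps$. Adding these three bounds to (\ref{eq:XY}) proves (\ref{eq:linear}).

For the last assertion, take $N=\lceil1/\eps\rceil\le3/\eps$ if $\eps>0$, and let $N\to\infty$ if $\eps=0$.
\end{proof}

\noindent{\bf Note.} For trace-class densities $h,k$ at distance $\eps$, the theorem is the co-area inequality
\[
\int_0^\infty\norm{\chi_{(t,\infty)}(h)-\chi_{(t,\infty)}(k)}_1\,dt\le\om(\eps).
\]
When $h$ and $k$ commute, the integral equals $\eps$.

\begin{theorem}\label{th:folner}
Let $G$ act on an arbitrary von Neumann algebra $M$. For every subset $C$ of $G$,
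\begin{equation}\label{eq:main}
R(C)\le F(C)\le\om(R(C)).
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is $G$-amenable;
\item[(ii)] for each compact $C\subset G$ and each $\eps>0$, some $P\in\mathcal P$ satisfies $\norm{\wal_x(P)-P}_1<\eps$ for all $x\in C$;
\item[(iii)] $\mathcal P$ has the compact fixed-point property.
\end{itemize}
\end{theorem}
\begin{proof}
A projection $P\in\wM$ with $0<\tau(P)<\infty$ defines a normal state $\ph_P(m)=\tau(Pm)/\tau(P)$ on $M$. Since $\tau$ is invariant, $x.\ph_P=\ph_{\wal_x(P)}$. Hence $\norm{x.\ph_P-\ph_P}\le\norm{\wal_x(P)-P}_1/\tau(P)$, and $R(C)\le F(C)$. In the other direction, (\ref{eq:equiv}) and Theorem~\ref{th:coarea} give
\[
\norm{\wal_x(e_\ph)-e_\ph}_1\le\om(\norm{x.\ph-\ph})\qquad(x\in G,\ \ph\in S_*(M)).
\]
As $\om$ is continuous and increasing, (\ref{eq:main}) follows. These estimates and (\ref{eq:reiter}) show that (i) and (ii) are equivalent.

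Finally, $\ph\mapsto e_\ph$ and $P\mapsto\ph_P$ are equivariant, uniformly continuous maps between $S_*(M)$ and $\mathcal P$. So one of these spaces has the compact fixed-point property exactly when the other does, and Theorem~\ref{th:fpt} applies.
\end{proof}

In the setting of \cite[Theorem 15]{LP}, F\o lner projections are used to approximate some tracial state. In the core, the limit can be prescribed on all of $M$.

\begin{corollary}
For each invariant state $p$ on $M$, there is a net $\{P_i\}$ in $\mathcal P$ such that $\tau(P_im)\to p(m)$ for all $m\in M$ and $\norm{\wal_x(P_i)-P_i}_1\to0$ for all $x\in G$.
\end{corollary}
\begin{proof}
Take $P_i=e_{\sigma_i(p)}$, and use Proposition~\ref{prop:approx}, (\ref{eq:bary}) and Theorem~\ref{th:coarea}.
\end{proof}

When there is an invariant trace, we can return to $M$. Part (ii) of the next corollary is a quantitative form of Theorem A.

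\begin{corollary}\label{cor:semi}
Let $\tau_0$ be an invariant, faithful, semifinite, normal trace on $M$. In each statement below, $P$ is a projection in $M$ with $0<\tau_0(P)<\infty$, and $\norm{\cdot}_1$ refers to $\tau_0$.
\begin{itemize}
\item[(i)] Let $\mu$ be a Radon probability measure on $G$, let $\ph\in S_*(M)$, and put $\eps=\int\norm{x.\ph-\ph}\,d\mu(x)$. Then some $P$ satisfies
\[
\int\norm{\al_x(P)-P}_1\,d\mu(x)\le\om(\eps)\tau_0(P).
\]
\item[(ii)] Let $\lambda$ be left Haar measure, $C$ a compact set, $U$ a compact neighborhood of the identity, and $D=CU\cup U$. If $R(D)<\eps\le2$, then some $P$ satisfies
\[
\sup_{x\in C}\norm{\al_x(P)-P}_1\le\frac{2\lambda(D)}{\lambda(U)}\,\om(\eps)\tau_0(P).
\]
\end{itemize}
\end{corollary}
\begin{proof}
(i) Let $h$ be the density of $\ph$ and $P_t=\chi_{(t,\infty)}(h)$, so that $\int_0^\infty\tau_0(P_t)\,dt=1$. The function $\norm{\al_x(P_t)-P_t}_1$ is continuous in $x$ and right continuous in $t$, hence jointly measurable. Apply (\ref{eq:linear}) to $x.\ph$ and $\ph$, integrate over $x$, and then choose $N$ as in Theorem~\ref{th:coarea}. This gives
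\[
\int_0^\infty\!\!\int\norm{\al_x(P_t)-P_t}_1\,d\mu(x)\,dt\le\om(\eps)\int_0^\infty\tau_0(P_t)\,dt .
\]
So some non-zero $P_t$ has the required property.

(ii) Choose $\ph$ with $\norm{x.\ph-\ph}<\eps$ on $D$, and apply (i) to normalized Haar measure on $D$. For $x\in C$ and $y\in U$,
\[
\norm{\al_x(P)-P}_1\le\norm{\al_y(P)-P}_1+\norm{\al_{xy}(P)-P}_1 .
\]
Now average over $y\in U$.
\end{proof}

\section{Optimality of the F\o lner estimate}

Logarithmic divergences for differences of spectral projections are familiar in scattering theory (see \cite{Push}). To show that (\ref{eq:main}) is sharp, however, we have to exclude \emph{every} projection. We first construct a density $h$ and a self-adjoint $H$, essentially a discrete Hilbert transform, such that $H$ commutes much better with $h$ than with any spectral projection of $h$. We then add operators commuting with $h$ that force an almost invariant projection to be near a spectral projection. In this section $\norm{\cdot}_1$ is the usual trace-class norm, and all implied constants are absolute.

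Let $k$ be a large integer. Put $N=2^k$ and $m=\lfloor N/k^2\rfloor$, and let $W$ be the power of $2$ with $kN\le W<2kN$. Let
\[
\mfK=\mfK_0\oplus\mfK_1\oplus\dots\oplus\mfK_{N+1},
\]
where $\mfK_0$ is separable and infinite-dimensional, $\mfK_a=\C\xi_a$ for $1\le a\le N$ with $\norm{\xi_a}=1$, and $\dim\mfK_{N+1}=W$. Let $E_a$ be the projection onto $\mfK_a$, and put
\[
h=\sum_{a=1}^{N+1}aE_a,\qquad E_A=\sum_{a\in A}E_a\quad(A\subset\{1,\dots,N+1\}).
\]
Choose orthonormal vectors $\eta_1,\dots,\eta_m\in\mfK_0$ and $\zeta_1,\dots,\zeta_m\in\mfK_{N+1}$. Complete the $\xi_a,\eta_j,\zeta_j$ to an orthonormal basis of $\mfK$. Let $H$ be the self-adjoint operator whose only non-zero matrix entries are
\[
\langle H\xi_b,\xi_a\rangle=\frac i{a-b}\quad(a-b\text{ odd}),\qquad
\langle H\eta_j,\xi_j\rangle=\langle H\zeta_j,\xi_{N+1-j}\rangle=\frac km ,
\]
and their transposed conjugates. Summing the absolute values in each row shows that $\norm H\le3k$.

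\begin{proposition}\label{prop:H}
Let $B=N+2k(m+1)$. Then $\norm{[H,h]}_1\le B$, while for every $A\subset\{1,\dots,N+1\}$,
\begin{equation}\label{eq:cut}
\norm{[H,E_A]}_1\ge\frac{\log m}{W+N}\Tr E_A .
\end{equation}
\end{proposition}
\begin{proof}
The entries $i/(a-b)$ contribute to $[h,H]$ the matrix that equals $i$ when $a-b$ is odd and $0$ otherwise. This matrix has rank two and trace norm $N$. The other entries contribute at most $4(k/m)\sum_{j\le m}j=2k(m+1)$. This proves the first assertion.

For the second, note that $\norm{[H,E_A]}_1=2\norm{E_AHE_A^\perp}_1$. Hence
\begin{equation}\label{eq:match}
\norm{[H,E_A]}_1\ge2\sum_j|\langle Hg_j,f_j\rangle|
\end{equation}
whenever the $f_j$ are orthonormal in $E_A\mfK$ and the $g_j$ are orthonormal in $E_A^\perp\mfK$.

Let $s=|A\cap\{1,\dots,N\}|$ and $q=\min(s,N-s)$. From the list $1,\dots,N$, repeatedly delete two neighbors in the current list of which exactly one belongs to $A$. This can be done $q$ times. The integers lying between the members of the $j$th deleted pair form a union of previously deleted pairs. So the distance between these members is odd and at most $2j-1$. By (\ref{eq:match}),
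\begin{equation}\label{eq:greedy}
\norm{[H,E_A]}_1\ge\sum_{j=1}^q\frac2{2j-1}\ge\log(2q+1).
\end{equation}

There are now four cases. If $q>m/2$, then (\ref{eq:greedy}) is at least $\log m$. If $N-s\le m/2$, then at least half of $1,\dots,m$ belong to $A$. Pairing these $\xi_j$ with the $\eta_j$ in (\ref{eq:match}) gives the lower bound $k\ge\log m$. If $s\le m/2$ and $N+1\in A$, the pairs $\zeta_j,\xi_{N+1-j}$ give the same bound. In these three cases (\ref{eq:cut}) holds because $\Tr E_A\le W+N$.

Finally, suppose that $s\le m/2$ and $N+1\notin A$. We may assume that $A$ is not empty. Then the left side of (\ref{eq:cut}) is at least $2$ by (\ref{eq:greedy}), and the right side is at most $kN/W\le1$.
\end{proof}

For a trace-class operator $T$ on $\mfK$, put
\[
\mathcal E(T)=\sum_{a=1}^{N+1}\frac{\Tr(TE_a)}{\Tr E_a}E_a .
\]

\begin{proposition}\label{prop:force}
There are self-adjoint unitaries $v_1,\dots,v_r$ commuting with $h$, where $r=O(k)$, such that for every positive trace-class $T$,
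\[
\norm{T-\mathcal E(T)}_1\le\sum_{j=1}^r\norm{[v_j,T]}_1 .
\]
\end{proposition}
\begin{proof}
We use three families. The first consists of the $k+1$ operators $\sum_{a=0}^{N+1}(-1)^{a_l}E_a$, where $a_l$ is the $l$th binary digit of $a$. For the second, write $\mfK_{N+1}$ as a tensor power of $\C^2$. Take the two real Pauli matrices on each tensor factor, extended by the identity on $\mfK_{N+1}^\perp$.

Each map $\Phi_j(T)=(T+v_jTv_j)/2$ is a trace-norm contraction. So a composition of such maps moves $T$ by at most $\sum\norm{\Phi_j(T)-T}_1$. Composing them over the first family and then over the second sends $T$ to $E_0TE_0+\mathcal E(T)$.

It remains to bound $\norm{E_0TE_0}_1=\Tr(TE_0)$. Write $E_0=Q_1+Q_2+Q_3$ with orthogonal projections of infinite rank. The third family consists of self-adjoint unitaries $w_1,w_2,w_3$, equal to the identity on $\mfK_0^\perp$, with $w_lQ_lw_l=E_0-Q_l$. Then $E_0=\sum_l(w_lQ_lw_l-Q_l)$, and so $\Tr(TE_0)\le\sum_l\norm{w_lTw_l-T}_1$.
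\end{proof}

We need one elementary estimate. Let $L$ be bounded and self-adjoint, $T$ trace class and $t\ge0$. Then
\begin{equation}\label{eq:duhamel}
t(1-t\norm L)\norm{[L,T]}_1\le\norm{e^{itL}Te^{-itL}-T}_1\le t\norm{[L,T]}_1 .
\end{equation}
Indeed, the operator in the middle is $i\int_0^te^{isL}[L,T]e^{-isL}\,ds$, and the integrand is within $2s\norm L\norm{[L,T]}_1$ of $[L,T]$.

\begin{theorem}\label{th:sharp}
Let $C$ be the pair of free generators of $\mathbb F_2$. There is a constant $c$ with the following property. For every sufficiently small $\eps>0$, there is a unitary representation of $\mathbb F_2$ on a separable Hilbert space $\mfH$ such that the conjugation action on $B(\mfH)$ satisfies
\[
R(C)\le\eps,\qquad F(C)\ge\eps\Big(\log\frac1\eps-c\log\log\frac1\eps\Big).
\]
\end{theorem}
\begin{proof}
Let $k$ be the largest integer with $k^{-11}2^{-k}\ge\eps$, and use the notation above. Put
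\[
n=k^2,\qquad\gamma=\frac{\eps NW}B\le2k^{-10},\qquad u=e^{i\gamma H}.
\]
Let $u_j=e^{iv_j/n}$ for $j\le r$, and $u_j=u$ for $r<j\le n$. For large $k$ we have $r<n$ and $\norm{u_j-1}\le1/n$ for all $j$. On $\mfH=\mfK\otimes\C^n$, represent the two generators by
\[
V=\sum_{j=1}^nz^ju_j\otimes e_{jj}\quad(z=e^{2\pi i/n}),\qquad S=1\otimes(\text{cyclic shift}).
\]
The state with density proportional to $h\otimes1$ is fixed by $S$. By (\ref{eq:duhamel}) and Proposition~\ref{prop:H}, $V$ moves it by at most $\gamma B/\Tr h\le\eps$. So $R(C)\le\eps$.

Now let $P=(P_{jl})$ be any projection of finite rank on $\mfH$, written as an $n\times n$ matrix over $B(\mfK)$. Put
\[
\de_V=\norm{VPV^*-P}_1,\qquad\de_S=\norm{SPS^*-P}_1,\qquad\de=\de_V+\de_S .
\]
We first show that for some $A\subset\{1,\dots,N+1\}$,
\begin{equation}\label{eq:close}
\norm{P-E_A\otimes1}_1\le21n^4\de .
\end{equation}
The $(j,l)$ entry of $VPV^*-P$ is $z^{j-l}u_jP_{jl}u_l^*-P_{jl}$. For $j\ne l$ we have $|z^{j-l}-1|\ge4/n$, so this entry has trace norm at least $(2/n)\norm{P_{jl}}_1$. Hence $\norm{P_{jl}}_1\le n\de/2$. Consecutive diagonal entries of $P$ differ by at most $\de_S$. So their mean $T=n^{-1}\sum_jP_{jj}$ satisfies $\norm{P_{jj}-T}_1\le n\de$, and
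\[
\norm{P-T\otimes1}_1\le n^3\de .
\]
The diagonal entries of $VPV^*-P$ now give $\norm{u_jTu_j^*-T}_1\le3n\de$. By (\ref{eq:duhamel}), $\norm{[v_j,T]}_1\le6n^2\de$ for $j\le r$. Proposition~\ref{prop:force} then shows that $D=\mathcal E(T)\otimes1$ satisfies $\norm{P-D}_1\le7n^4\de$.

Write $D=\sum_{a\ge1}t_aE_a\otimes1$. Then $0\le t_a\le1$ and $\Tr D\le\Tr P$, and $D$ is the Hilbert--Schmidt orthogonal projection of $P$ onto the span of these $E_a\otimes1$. Therefore
\[
\Tr(D-D^2)\le\Tr P-\Tr D^2=\norm{P-D}_2^2\le\norm{P-D}_1 .
\]
Let $A=\{a:t_a>1/2\}$. Since $\min(t,1-t)\le2t(1-t)$ on $[0,1]$, we get $\norm{D-E_A\otimes1}_1\le2\norm{P-D}_1$. This proves (\ref{eq:close}).

The loss of $n^4$ in (\ref{eq:close}) is harmless, because $u$ is very close to $1$. Taking the block diagonal part does not increase the trace norm, and $\norm{uYu^*-Y}_1\le2\gamma\norm H\norm Y_1$ for every trace-class $Y$. Hence
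\begin{align*}
\de_V&\ge\sum_{j>r}\norm{uP_{jj}u^*-P_{jj}}_1\\
&\ge(n-r)\norm{uE_Au^*-E_A}_1-2\gamma\norm H\,\norm{P-E_A\otimes1}_1 .
\end{align*}
By (\ref{eq:duhamel}) and (\ref{eq:cut}), the first term on the right is at least $\kappa\Tr(E_A\otimes1)$, where
\[
\kappa=\Big(1-\frac rn\Big)\gamma\,(1-\gamma\norm H)\frac{\log m}{W+N}.
\]
Using (\ref{eq:close}) twice, we obtain
\begin{equation}\label{eq:final}
\kappa\Tr P\le\de_V+\beta(\de_V+\de_S),\qquad
\beta=21n^4(2\gamma\norm H+\kappa)=O(1/k).
\end{equation}

A projection of finite trace in the core $B(\mfH)\overline\otimes L^\infty(0,\infty)$ is a measurable field of projections, almost all of finite rank. Integrating (\ref{eq:final}) over such a field gives $F(C)\ge\kappa/(1+2\beta)$. Each of $N/B$, $W/(W+N)$, $1-r/n$ and $1-\gamma\norm H$ equals $1-O(1/k)$. Thus $F(C)\ge(1-O(1/k))\,\eps\log m$. Both $\log m$ and $\log(1/\eps)$ equal $k\log2+O(\log k)$, and the theorem follows.
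\end{proof}

Inequality (\ref{eq:final}) applies directly to the finite-rank projections in Bekka's F\o lner condition. It also shows that Corollary~\ref{cor:semi}(i) is asymptotically sharp: give the two generators weights in the ratio $(1+\beta):\beta$. Combining Theorems~\ref{th:folner} and~\ref{th:sharp}, we obtain our final result.

\begin{corollary}
Let $\Phi(\eps)$ be the supremum of $F(C)$ over all groups $G$, all actions of $G$ on von Neumann algebras, and all $C\subset G$ with $R(C)\le\eps$. Then
\[
\lim_{\eps\to0}\frac{\Phi(\eps)}{\eps\log(1/\eps)}=1 .
\]
The limit is unchanged if we allow only unitary representations of $\mathbb F_2$, with $C$ the pair of generators.
\end{corollary}

We have not determined the second-order term. The proofs place $\Phi(\eps)/\eps-\log(1/\eps)$ between $-O(\log\log(1/\eps))$ and $O(\sqrt{\log(1/\eps)})$.

\end{document}
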